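\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\sech}{sech}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nh}{\hat n}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}

\title{Sharp limits on energy transfer in $k$-photon down-conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

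\begin{abstract}
In spontaneous down-conversion, each photon of a pump mode can split into $k$ photons of initially empty signal modes. Simulations have long indicated that a strong quantized pump is never fully converted. We prove that such a limit exists and compute it, allowing arbitrary pump states and arbitrarily long interaction times. For $k=2$, the converted fraction is asymptotically at most an explicit integral of Gamma functions, about $0.715$ for the degenerate process and $0.821$ for the nondegenerate one. The bound is attained, for every pump state, under almost every arbitrarily small shift of the signal levels. It is strictly larger than the height of the first depletion peak. For $k\geq3$, the largest mean number of photons converted from a coherent pump with $N$ photons is of order $\sqrt N$ if $k=3$, of order $\log N$ if $k=4$, and bounded if $k\geq5$. In these cases we also find the strong-pump limit of the dynamics. Pump and signal stay entangled, so that no self-adjoint realization of the parametric Hamiltonian describes this limit.
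\end{abstract}

\maketitle

\section{Introduction}

Parametric down-conversion is the standard source of squeezed light and of entangled photons. A nonlinear medium destroys a pump photon and creates $k$ signal photons, with $k=2$ in the usual case. If $b$ annihilates a pump photon and $A$ annihilates a group of $k$ signal photons, the resonant process is governed by
\begin{equation}\label{eq:H}
 H=A^\dag b+Ab^\dag .
\end{equation}
The choices $A=a^2$ and $A=a_1a_2$ give degenerate and nondegenerate two-photon down-conversion. The latter model, which also describes the cooperative emission of atoms into a cavity, has been studied since \cite{WB,BP}.

How much of the pump can be converted if the signal starts in the vacuum? Conservation of photon numbers does not forbid complete conversion, and the classical equations with a small seed allow it. Nevertheless, Drobn\'y and Bu\v zek \cite{DB} reported a ``fundamental limit'' on the energy transfer in the quantum model, and Fleischhauer and Veits \cite{FV} found by numerical integration that the efficiency stays well below one. Schemes with additional nonlinear gates have been designed to get around this limitation \cite{NSWS}. Recent studies of the depleted regime use simulations and analytic approximations \cite{CQ,HS,XR}. To our knowledge, no bound valid for all interaction times has been proved for strong pumps, and the value of the limit has not been identified. The difficulty is that the supremum over time must be taken before the pump intensity goes to infinity, which is beyond the reach of semiclassical propagation.

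A related question concerns the \emph{parametric approximation}, in which $b$ is replaced by a number and $H$ becomes a multiple of $A+A^\dag$. For $k\geq3$ this leads to divergent series \cite{FNS} and to an infinite photon number in finite time, which led Hillery \cite{Hi} to recommend keeping the pump quantized. Indeed, $a^k+(a^\dag)^k$ is not essentially self-adjoint on the Fock states, because the solutions of the associated three-term recurrence decay like $n^{-k/4}$; see Fischer, Burgarth and Lonigro \cite{FBL}. Truncations of even and odd size select two different self-adjoint extensions \cite{AFLBB}, and a vanishing regularization is studied in \cite{FBL2}. It remains to be seen what the physical model \eqref{eq:H} does when the pump is strong.

\subsection{Our results}

We answer both questions. We allow a bounded perturbation $f(\nh)$ of \eqref{eq:H}, where $\nh$ counts the converted pump photons; the ideal model is $f=0$. Let $N$ be the mean initial number of pump photons, and let $\eta$ be the supremum over all times of $\langle\nh\rangle/N$.

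\begin{itemize}
\item Let $k=2$. Put $\nu=1/2$ if $A=a^2$ and $\nu=1$ if $A=a_1a_2$, and define
\begin{equation}\label{eq:etastar}
 \eta_*(\nu)=\frac{2^\nu}{\pi\Gamma(\nu)}\iint_{\R^2}
 \bigl|\Gamma(\tfrac\nu2+\iu E)\,\Gamma(\tfrac\nu2+\iu E')\bigr|\,
 \frac{E-E'}{\sinh\pi(E-E')}\dd E\dd E' .
\end{equation}
Then $\eta\leq\eta_*(\nu)+o(1)$ as $N\to\infty$, uniformly over all pump states. For almost every $f$, however small, $\eta=\eta_*(\nu)+o(1)$ (Theorem~\ref{thm:two}). Moreover $\eta_*(1/2)\leq\sqrt3-1<3/4$ and $\eta_*(1)\leq2\sqrt2-2$.

\item Let $k\geq3$. We determine $\eta$ up to constant factors for every pump state (Theorem~\ref{thm:yield}). For a coherent pump it is of order $N^{-1/2}$, $N^{-1}\log N$ and $N^{-1}$ for $k=3$, $k=4$ and $k\geq5$, respectively.

\item For $k\geq3$ and a coherent pump, the state at time $\tau/\sqrt N$ has an explicit asymptotic form. The pump amplitude changes sign with a probability that does not vanish as $N\to\infty$, and the limiting signal state is mixed for some arbitrarily small $\tau$ (Theorem~\ref{thm:limit}).
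\end{itemize}

All of these statements include $f=0$, with one exception: we do not prove that $\eta_*(\nu)$ is \emph{attained} at $f=0$. For a coherent pump in that case we prove a smaller explicit lower bound (Proposition~\ref{prop:peak}).

The proofs rest on estimates for three-term recurrences that are uniform in the number of pump photons. We use several known ideas: the logarithmic level spacing near an unstable equilibrium \cite{CP}, asymptotic summation of difference equations \cite{BL}, Berezanskii's log-concavity argument for Jacobi matrices \cite[Ch.~VII]{Be}, and Kronecker's theorem combined with a generic potential, as in the theory of quantum state transfer \cite{KLY}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} reduces the problem to finite Jacobi matrices and replaces the supremum over time by a maximum over phases. Section~\ref{sec:two} treats $k=2$ and Section~\ref{sec:higher} treats $k\geq3$. Examples and open points follow in Sections~\ref{sec:examples} and~\ref{sec:conclusion}. The eigenvector asymptotics needed for $k=2$ are proved in Appendix~\ref{sec:appendix}.

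\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$. Let $A=a_1^{k_1}\cdots a_s^{k_s}$ be a product of annihilation operators of distinct modes, with $k_i\geq1$ and $k=k_1+\dots+k_s\geq2$. Starting from the vacuum, the signal only visits the Fock states $e_n=|k_1n,\dots,k_sn\rangle$. We identify their closed span with $\ell^2(\N)$ and set $\nh e_n=ne_n$. Then
\begin{equation}\label{eq:beta}
 A^\dag e_{n-1}=\beta_ne_n,\qquad
 \beta_n^2=\prod_{i=1}^s\prod_{j=0}^{k_i-1}(k_in-j),\qquad
 n^k\leq\beta_n^2\leq(kn)^k\qquad(n\geq1).
\end{equation}
The Fock states of the pump are denoted by $\phi_m$.

\begin{definition}
Let $f:\N\to\R$ be bounded. The \emph{down-conversion Hamiltonian} is the closure $H_f$ of $A^\dag b+Ab^\dag+f(\nh)$, defined on the span of the vectors $e_n\otimes\phi_m$.
\end{definition}

For each $M\in\N$, the vectors $e_n\otimes\phi_{M-n}$, $0\leq n\leq M$, span an invariant subspace. We identify it with the span of $e_0,\dots,e_M$. There $H_f$ acts as the Jacobi matrix $H^{(M)}$ with entries
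\begin{equation}\label{eq:block}
 H^{(M)}_{n,n}=f(n),\qquad H^{(M)}_{n-1,n}=H^{(M)}_{n,n-1}=\beta_n\sqrt{M-n+1}.
\end{equation}
In particular $H_f$ is self-adjoint, and every $H^{(M)}$ has simple spectrum.

\begin{definition}
Let $\varrho$ be a density operator of the pump, with $p_M=\langle\phi_M,\varrho\phi_M\rangle$ and $N=\sum_MMp_M\in(0,\infty)$. The \emph{yield} $Y_\varrho(t)$ is the expectation of $\nh$ at time $t$ for the initial state $|e_0\rangle\langle e_0|\otimes\varrho$. The \emph{efficiency} is $\eta(\varrho)=N^{-1}\sup_{t\geq0}Y_\varrho(t)$.
\end{definition}

Since $\nh$ preserves the invariant subspaces,
\begin{equation}\label{eq:mix}
 Y_\varrho(t)=\sum_Mp_MY_M(t),\qquad
 Y_M(t)=\bigl\langle\e^{-\iu tH^{(M)}}e_0,\nh\,\e^{-\iu tH^{(M)}}e_0\bigr\rangle\in[0,M].
\end{equation}
Constants may depend on $A$ and $f$, but never on $M$, $t$ or $\varrho$. We write $x\asymp y$ if $x/y$ lies between two such positive constants.

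Let $v^0,\dots,v^M$ be orthonormal eigenvectors of $H^{(M)}$, and put
\begin{equation}\label{eq:Yhat}
 \widehat Y_M=\max_{\theta\in\R^{M+1}}\langle\psi_\theta,\nh\psi_\theta\rangle,\qquad
 \psi_\theta=\sum_j\e^{\iu\theta_j}\langle v^j,e_0\rangle v^j .
\end{equation}
Fix any $\varepsilon>0$. ``Almost every $f$'' will refer to the product of the uniform probability measures on $[-\varepsilon,\varepsilon]^\N$.

\begin{proposition}\label{prop:kronecker}
For every bounded $f$ and every $\varrho$,
\[
 \sup_{t\geq0}Y_\varrho(t)\leq\sum_Mp_M\widehat Y_M .
\]
For almost every $f$, equality holds for all $\varrho$.
\end{proposition}

\begin{proof}
The inequality follows from \eqref{eq:mix}. For the converse, fix $M_0$. The eigenvalues $\lambda_{M,0}<\dots<\lambda_{M,M}$ of $H^{(M)}$, $1\leq M\leq M_0$, are simple. Hence they are real analytic functions of $(f(0),\dots,f(M_0))\in\R^{M_0+1}$. We claim that the functions $\lambda_{M,j}-\lambda_{M,0}$, $1\leq j\leq M\leq M_0$, are linearly independent.

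Suppose that $\sum_{M,j}m_{M,j}\lambda_{M,j}$ vanishes identically, with $\sum_jm_{M,j}=0$ for each $M$. Fix $1\leq q\leq M_0$ and $y\in\R$. Take $f(n)=Dn$ for $n\neq q$ and $f(q)=D(q-1)+2y$, and let $D\to\infty$. Apply first-order degenerate perturbation theory to $H^{(M)}/D$. For $M\geq q$ it gives
\[
 \lambda_{M,q-1},\ \lambda_{M,q}=D(q-1)+y\mp\sqrt{y^2+\beta_q^2(M-q+1)}+O(D^{-1}),
\]
and all other eigenvalues satisfy $\lambda_{M,j}=Dj+O(D^{-1})$. The terms of order $D^0$ in our relation show that
\[
 \sum_{M\geq q}(m_{M,q}-m_{M,q-1})\sqrt{y^2+\beta_q^2(M-q+1)}
\]
is a linear function of $y$. The square roots have distinct branch points, so $m_{M,q}=m_{M,q-1}$ for all $M\geq q$. Thus $m_{M,j}$ does not depend on $j$, and therefore vanishes. This proves the claim.

A nonzero real analytic function vanishes only on a null set. Hence, for almost every $f$ and all $M_0$, the numbers $\lambda_{M,j}-\lambda_{M,0}$ are rationally independent. By Kronecker's theorem, there are times $t\geq0$ at which the relative phases in all blocks $M\leq M_0$ are simultaneously as close as we like to maximizers of \eqref{eq:Yhat}. So $\sup_tY_\varrho(t)\geq\sum_{M\leq M_0}p_M\widehat Y_M$, and we let $M_0\to\infty$.
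\end{proof}

\section{Two-photon down-conversion}\label{sec:two}

In this section $k=2$, so that $\beta_n=\nu^{-1}\sqrt{n(n-1+\nu)}$ with $\nu\in\{1/2,1\}$. The rescaled matrix $J_M=\frac{\nu}{2\sqrt M}H^{(M)}$ has diagonal entries $O(M^{-1/2})$ and off-diagonal entries
\begin{equation}\label{eq:alpha}
 \alpha_n=\frac12\sqrt{n(n-1+\nu)\Bigl(1-\frac{n-1}M\Bigr)},\qquad1\leq n\leq M .
\end{equation}
We label its normalized real eigenvectors $v^E$ by their eigenvalues $E$, and fix their signs by $v^E_M>0$. Set $L=\log M$ and
\[
 g(E)=\Bigl(\frac{2^\nu}{2\pi\Gamma(\nu)}\Bigr)^{1/2}\Gamma\bigl(\tfrac\nu2-\iu E\bigr),\qquad
 K(\omega)=\frac{2\omega}{\sinh\pi\omega}=\frac1{2\pi}\int_\R\sech^2(s/2)\,\e^{\iu\omega s}\dd s .
\]
The function $|g|^2$ is the Meixner--Pollaczek weight \cite[\S9.7]{KLS}. It is a probability density with second moment $\nu/4$.

\begin{proposition}\label{prop:eigen}
Let $R>0$. As $M\to\infty$, uniformly over eigenvalues $E,E'\in[-R,R]$ of $J_M$,
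\begin{align}
 v^E_0&=\sqrt{\pi/L}\,\bigl(\iu^{-M}(8M)^{\iu E}g(E)+o(1)\bigr),\label{eq:v0}\\
 M^{-1}\langle v^E,\nh v^{E'}\rangle&=(\pi/L)\bigl(K(E-E')+o(1)\bigr).\label{eq:matrix}
\end{align}
Moreover, the measure $(\pi/L)\sum_E\delta_E$ converges vaguely to Lebesgue measure.
\end{proposition}

The proof is in Appendix~\ref{sec:appendix}. Time does not appear in this statement, and this is what gives us estimates for all times.

\begin{lemma}\label{lem:phases}
Let $\psi_\theta=\sum_E\e^{\iu\theta_E}v_0^Ev^E$ and $G_E=\e^{\iu\theta_E}(8M)^{\iu E}g(E)$. For fixed $R\geq1$ and $M\to\infty$, uniformly in the phases,
\begin{equation}\label{eq:phases}
 \frac{\langle\psi_\theta,\nh\psi_\theta\rangle}M
 =\frac{\pi^2}{L^2}\sum_{|E|,|E'|\leq R}\overline{G_E}\,G_{E'}K(E-E')+o(1)+O(R^{-1}).
\end{equation}
The constant in the last term does not depend on $R$.
\end{lemma}

\begin{proof}
The part of $\psi_\theta$ with $|E|>R$ has norm at most $\|J_Me_0\|/R=O(R^{-1})$. Since $0\leq\nh/M\leq1$, dropping it costs $O(R^{-1})$. In the remaining sum insert \eqref{eq:v0} and \eqref{eq:matrix}. There are $O(L^2)$ terms, each with an error $o(L^{-2})$.
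\end{proof}

For $G\in L^1(\R)\cap L^2(\R)$, let $\check G(s)=(2\pi)^{-1/2}\int\e^{\iu Es}G(E)\dd E$ and
\begin{equation}\label{eq:Q}
 \mathcal Q(G)=\iint\overline{G(E)}\,G(E')K(E-E')\dd E\dd E'=\int_\R\sech^2(s/2)\,|\check G(s)|^2\dd s .
\end{equation}
The constant \eqref{eq:etastar} is $\eta_*(\nu)=\mathcal Q(|g|)$.

\begin{theorem}\label{thm:two}
Let $k=2$. As $N\to\infty$, the following hold uniformly over all pump states $\varrho$ with mean photon number $N$.
\begin{enumerate}
\item[(i)] For every bounded $f$, in particular for $f=0$, we have $\eta(\varrho)\leq\eta_*(\nu)+o(1)$.
\item[(ii)] For almost every $f$, we have $\eta(\varrho)=\eta_*(\nu)+o(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $K>0$, the sum in \eqref{eq:phases} is largest when $G_E=|g(E)|$ for all $E$. By the last statement of Proposition~\ref{prop:eigen}, this maximum converges to the part of the integral $\mathcal Q(|g|)$ over $[-R,R]^2$. Letting $R\to\infty$, we get $\widehat Y_M/M\to\eta_*(\nu)$.

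Thus for every $\delta>0$ there is $C_\delta$ with $|\widehat Y_M-\eta_*(\nu)M|\leq\delta M+C_\delta$ for all $M$. Therefore
\[
 \Bigl|N^{-1}\sum_Mp_M\widehat Y_M-\eta_*(\nu)\Bigr|\leq\delta+C_\delta/N .
\]
Both claims now follow from Proposition~\ref{prop:kronecker}.
\end{proof}

An uncertainty relation shows that the limit is less than one.

\begin{corollary}\label{cor:closed}
We have $\eta_*(\nu)\leq2\bigl(\sqrt{\nu(\nu+1)}-\nu\bigr)$. In particular, degenerate down-conversion of a sufficiently strong pump has efficiency less than $3/4$, whatever the state of the pump.
\end{corollary}

\begin{proof}
Let $\Phi$ be the inverse Fourier transform of $|g|$, so that $\|\Phi\|=1$ and $\|\Phi'\|^2=\nu/4$. Integrating by parts in \eqref{eq:Q}, and using $\tanh^2=1-\sech^2$, we find
\[
 \eta_*=\int\bigl(2\tanh(s/2)\bigr)'|\Phi|^2\dd s\leq4\,\|\tanh(s/2)\Phi\|\,\|\Phi'\|=2\sqrt{\nu(1-\eta_*)} .
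\]
Solving for $\eta_*$ gives the bound, which equals $\sqrt3-1$ for $\nu=1/2$.
\end{proof}

We next compare $\eta_*$ with the first depletion peak. Its profile is the one suggested by the usual semiclassical picture, a classical pulse seeded by vacuum fluctuations.

\begin{proposition}\label{prop:peak}
Let $k=2$, let $f$ be bounded, and let $\varrho_N$ be a coherent state with mean photon number $N$. For $y\in\R$,
\[
 \lim_{N\to\infty}\frac1NY_{\varrho_N}\Bigl(\frac{\nu(\log(16N)+y)}{2\sqrt N}\Bigr)
 =F_\nu(y):=\frac1{\Gamma(\nu)}\int_0^\infty\frac{4\e^yx}{(1+\e^yx)^2}\,x^{\nu-1}\e^{-x}\dd x .
\]
Hence $\liminf_N\eta(\varrho_N)\geq\eta_1(\nu):=\max F_\nu$. Moreover $\eta_1(\nu)<\eta_*(\nu)$.
\end{proposition}

\begin{proof}
At time $t=\nu\tau/(2\sqrt M)$ the phases in the $M$th block are $\theta_E=-\tau E$. For $\tau=\log(16M)+y$, this gives $G_E=G(E)$ with $G(E)=\e^{-\iu E(y+\log2)}g(E)$. By Lemma~\ref{lem:phases} and Proposition~\ref{prop:eigen}, $Y_M(t)/M\to\mathcal Q(G)$, locally uniformly in $y$. Euler's integral
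\[
 \Gamma(\tfrac\nu2-\iu E)=\int_\R\exp\bigl(\tfrac\nu2w-\e^w\bigr)\e^{-\iu Ew}\dd w
\]
shows that $|\check G(s)|^2=x^\nu\e^{-x}/\Gamma(\nu)$ with $x=\e^{s-y}$. So $\mathcal Q(G)=F_\nu(y)$ by \eqref{eq:Q}.

At the time given in the statement, $\tau=\log(16M)+y+o(1)$ uniformly for $|M-N|\leq N^{2/3}$. The remaining values of $M$ contribute $o(N)$ to \eqref{eq:mix}, because $(p_M)$ is Poisson. This proves the limit.

The function $F_\nu$ is continuous and vanishes at infinity, so it has a maximum. Since $K>0$, the equality $\mathcal Q(G)=\mathcal Q(|g|)$ would force $G$ to have constant argument. This contradicts Stirling's formula, by which $\arg g(E)\sim-E\log E$ as $E\to+\infty$.
\end{proof}

\section{Higher-order down-conversion}\label{sec:higher}

From now on $k\geq3$. For $M\geq1$ write $M^{-1/2}H^{(M)}=T_M+M^{-1/2}f(\nh)$. The matrix $T_M$ has zero diagonal and off-diagonal entries $\kappa_n=\beta_n\sqrt{1-(n-1)/M}$, $1\leq n\leq M$.

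\subsection{A uniform estimate for the recurrence}

Define $d_0=1$ and $d_n=(\kappa_nd_{n-1})^{-1}$ for $1\leq n\leq M$. For $\psi\in\C^{M+1}$ put $\xi_n=\psi_n/d_n$ and $\xi_{-1}=\xi_{M+1}=0$. Then
\begin{equation}\label{eq:xi}
 \xi_{n+1}+\xi_{n-1}=d_n(T_M\psi)_n,\qquad0\leq n\leq M .
\end{equation}
The next lemma is a version, uniform in $M$, of the decay rate $n^{-k/4}$ found in \cite{FBL} for a classical pump.

\begin{lemma}\label{lem:uniform}
Let $\omega_n=(n+1)^{-k/2}\sqrt{M/(M-n+1)}$. For $0\leq n\leq M$ and $\psi\in\C^{M+1}$,
\begin{gather}
 d_n^2\asymp\omega_n,\qquad\sum_{j=n}^M\omega_j\leq C(n+1)^{1-k/2},\label{eq:tail}\\
 |\psi_n|^2\leq C\omega_n\bigl(|\psi_0|^2+\|T_M\psi\|^2\bigr).\label{eq:hardy}
\end{gather}
If $M-n$ is odd, then also
\begin{equation}\label{eq:parity}
 |\xi_n|^2\leq C(n+1)^{1-k/2}\|T_M\psi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $q_n=d_n^2\kappa_{n+1}$ for $n<M$. Then $q_0=\beta_1$ and $q_nq_{n-1}=\kappa_{n+1}/\kappa_n$. As $\kappa_n^2$ is a product of affine functions of $n$ that are positive on $[1,M]$, the ratio $\kappa_{n+1}/\kappa_n$ is nonincreasing. It lies between $2^{-1/2}$ and $\beta_2/\beta_1$. Hence $\log q_n$ equals $\pm\log\beta_1$ plus an alternating sum of a bounded monotone sequence, and $q_n\asymp1$. Together with $d_M^2=(\kappa_Mq_{M-1})^{-1}$ and \eqref{eq:beta}, this gives $d_n^2\asymp\omega_n$.

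In the sum in \eqref{eq:tail}, the terms with $j\leq M/2$ are $O((j+1)^{-k/2})$. The other terms add up to $O(M^{1-k/2})$. This proves \eqref{eq:tail}.

Solving \eqref{eq:xi} from the left gives $|\xi_n|\leq|\psi_0|+\sum_jd_j|(T_M\psi)_j|$. If $M-n$ is odd, solving it from $\xi_{M+1}=0$ gives $|\xi_n|\leq\sum_{j>n}d_j|(T_M\psi)_j|$. The Cauchy--Schwarz inequality and \eqref{eq:tail} yield \eqref{eq:hardy} and \eqref{eq:parity}.
\end{proof}

\subsection{The maximal yield}

For $x\geq0$ let
\[
 y_3(x)=\sqrt x,\qquad y_4(x)=\log(1+x),\qquad y_k(x)=\min(x,1)\quad(k\geq5).
\]

\begin{theorem}\label{thm:yield}
Let $k\geq3$ and let $f$ be bounded. For every pump state $\varrho$,
\[
 \sup_{t\geq0}Y_\varrho(t)\asymp\sum_Mp_M\,y_k(M).
\]
In particular $\eta(\varrho)\leq Cy_k(N)/N$, and $\eta(\varrho)\asymp y_k(N)/N$ for coherent and Fock states with $N\geq1$.
\end{theorem}

\begin{proof}
Splitting the sums at $M/2$ shows that $\sum_{n=1}^Mn\omega_n\asymp y_k(M)$, and that the same holds for $\sum_{n=2}^Mn\omega_n$ if $M\geq2$.

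\emph{Upper bound.} Let $\psi=\e^{-\iu tH^{(M)}}e_0$. The norm $\|H^{(M)}\psi\|$ is conserved, so $\|T_M\psi\|\leq\beta_1+2\|f\|_\infty$. By \eqref{eq:hardy}, $|\psi_n|^2\leq C\omega_n$, and hence $Y_M(t)\leq Cy_k(M)$ for all $t$.

\emph{Lower bound.} The spectrum is simple, so the long-time average of $Y_M$ is
\[
 \overline Y_M=\sum_v v_0^2\,\langle v,\nh v\rangle ,
\]
where $v$ runs over a real orthonormal eigenbasis of $M^{-1/2}H^{(M)}$. Let $R=2(\beta_1+\|f\|_\infty)$. By Chebyshev's inequality, the eigenvectors with eigenvalue $E\in[-R,R]$ carry total weight $\sum v_0^2\geq3/4$. For such an eigenvector, \eqref{eq:xi} reads
\begin{equation}\label{eq:transfer}
 \begin{pmatrix}\xi_n\\\xi_{n+1}\end{pmatrix}
 =\begin{pmatrix}0&1\\-1&E_nd_n^2\end{pmatrix}
 \begin{pmatrix}\xi_{n-1}\\\xi_n\end{pmatrix},\qquad E_n=E-M^{-1/2}f(n).
\end{equation}
This matrix and its inverse have norm at most $1+|E_n|d_n^2$, and $\sum_nd_n^2\leq C$. Hence $\xi_{n-1}^2+\xi_n^2\asymp v_0^2$ for all $n$. Also $1=\sum_nd_n^2\xi_n^2\leq Cv_0^2$. Since $\omega_{n-1}\asymp\omega_n$, it follows that
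\[
 (n-1)v_{n-1}^2+nv_n^2\geq c\,n\omega_n\qquad(2\leq n\leq M).
\]
Summing over $n$ gives $\overline Y_M\geq cy_k(M)$ for $M\geq2$. This also holds for $M=1$, as $\overline Y_1>0$. By dominated convergence, the long-time average of $Y_\varrho$ is $\sum_Mp_M\overline Y_M$, and this is a lower bound for the supremum.

The last statements follow from the concavity of $y_k$ and the concentration of the Poisson distribution.
\end{proof}

\subsection{The strong-pump limit}

Let $T$ be the maximal realization of $A+A^\dag$ on $\ell^2(\N)$. That is,
\[
 (T\psi)_n=\beta_{n+1}\psi_{n+1}+\beta_n\psi_{n-1},\qquad\psi_{-1}=0,
\]
on the domain $\mathcal D(T)$ of all $\psi\in\ell^2$ for which this sequence is in $\ell^2$. As $M\to\infty$, each $d_n$ has a limit $d_n^\infty\asymp(n+1)^{-k/4}$. The identity \eqref{eq:xi} holds for $T$ with $\xi_n=\psi_n/d_n^\infty$, and its right-hand side is summable. So the limits
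\[
 B_0\psi=\lim_{r\to\infty}(-1)^r\xi_{2r},\qquad B_1\psi=\lim_{r\to\infty}(-1)^r\xi_{2r+1}
\]
exist on $\mathcal D(T)$ and are continuous in the graph norm. Summation by parts gives
\begin{equation}\label{eq:green}
 \sum_n\bigl((T\psi)_n\psi'_n-\psi_n(T\psi')_n\bigr)=B_1\psi\,B_0\psi'-B_0\psi\,B_1\psi' .
\end{equation}
Thus $S_\ev=T|_{\ker B_1}$ and $S_\od=T|_{\ker B_0}$ are closed symmetric operators. The following lemma is the counterpart, for a depleted pump, of the parity effect found in \cite{AFLBB} for sharp truncations. We extend $T_M$ by zero to $\ell^2(\N)$.

\begin{lemma}\label{lem:resolvent}
The operators $S_\ev$ and $S_\od$ are self-adjoint. As $M\to\infty$ through even or odd values, $T_M$ converges in the strong resolvent sense to $S_\ev$ or $S_\od$, respectively.
\end{lemma}

\begin{proof}
Fix the parity of $M$ and let $S$ be the corresponding operator. Let $z=\pm\iu$, let $h$ have finite support, and put $\psi^M=(T_M-z)^{-1}h$. For large $M$ this vector is supported in $[0,M]$, and $\|\psi^M\|,\|T_M\psi^M\|\leq\|h\|$. By \eqref{eq:hardy} and \eqref{eq:tail}, the sequence $(\psi^M)$ is precompact in $\ell^2$. Each limit point $\psi$ satisfies $(T-z)\psi=h$, and belongs to $\mathcal D(S)$ by \eqref{eq:parity}. Hence $S-z$ has dense range, so $S$ is self-adjoint. The only possible limit point is then $(S-z)^{-1}h$.
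\end{proof}

Let $\Omega_\pm$ be the coherent pump states with amplitudes $\pm\sqrt N$. Define
\[
 \chi_+(\tau)=\tfrac12\bigl(\e^{-\iu\tau S_\ev}+\e^{-\iu\tau S_\od}\bigr)e_0,\qquad
 \chi_-(\tau)=\tfrac12(-1)^{\nh}\bigl(\e^{-\iu\tau S_\ev}-\e^{-\iu\tau S_\od}\bigr)e_0 .
\]

\begin{theorem}\label{thm:limit}
Let $k\geq3$ and let $f$ be bounded. For every $\tau\geq0$, as $N\to\infty$,
\begin{equation}\label{eq:limit}
 \bigl\|\e^{-\iu\tau H_f/\sqrt N}(e_0\otimes\Omega_+)-\chi_+(\tau)\otimes\Omega_+-\chi_-(\tau)\otimes\Omega_-\bigr\|\to0 .
\end{equation}
The state of the signal therefore converges in trace norm to $|\chi_+\rangle\langle\chi_+|+|\chi_-\rangle\langle\chi_-|$. There are arbitrarily small $\tau>0$ for which this operator has rank two. In particular, no unitary evolution of the signal alone reproduces the limit on any interval $[0,\tau_0]$ with $\tau_0>0$.
\end{theorem}

\begin{proof}
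\emph{Step 1: convergence.} The term $f(\nh)$ changes the evolved vector by at most $\tau\|f\|_\infty/\sqrt N$, so we may take $f=0$. Write $\Omega_\pm=\sum_M(\pm1)^Mc_M\phi_M$ with $c_M>0$. Let $V$ be the contraction with $V(e_n\otimes\phi_M)=e_n\otimes\phi_{M-n}$, where $\phi_m=0$ for $m<0$. The evolved vector is
\[
 V\sum_Mc_M\bigl(\e^{-\iu\tau\sqrt{M/N}\,T_M}e_0\bigr)\otimes\phi_M,\qquad T_0=0 .
\]
Strong resolvent convergence implies strong convergence of the unitary groups, locally uniformly in time \cite[Thm.~IX.2.16]{Ka}. The weights $c_M^2$ concentrate on $M/N\to1$. By Lemma~\ref{lem:resolvent}, the evolved vector is therefore within $o(1)$ of
\[
 V\Bigl(\e^{-\iu\tau S_\ev}e_0\otimes\frac{\Omega_++\Omega_-}2+\e^{-\iu\tau S_\od}e_0\otimes\frac{\Omega_+-\Omega_-}2\Bigr).
\]
Since $c_{M+1}/c_M=\sqrt{N/(M+1)}$, we have $V(e_n\otimes\Omega_\pm)=(\pm1)^ne_n\otimes\Omega_\pm+o(1)$ for each $n$. This proves \eqref{eq:limit}. The limit of the signal state follows because $\langle\Omega_+,\Omega_-\rangle\to0$.

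\emph{Step 2: $\chi_-$ vanishes on no interval $[0,\tau_0]$.} Suppose it does. Then $\e^{-\iu\tau S_\ev}e_0\in\ker B_0$ for $0\leq\tau\leq\tau_0$. For $y\geq1$ let
\[
 \psi=(S_\ev-\iu y)^{-1}e_0=\iu\int_0^\infty\e^{-y\tau}\e^{-\iu\tau S_\ev}e_0\dd\tau .
\]
The integral converges in the graph norm, so $|B_0\psi|\leq C\e^{-\tau_0y}$. Let $u$ solve the recurrence $Tu=\iu yu$ with $u_0=1$. As in \eqref{eq:transfer},
\[
 |u_n|/d_n^\infty\leq\prod_{j}\bigl(1+y(d_j^\infty)^2\bigr)=\e^{o(y)}\qquad(y\to\infty),
\]
because $\sum_j(d_j^\infty)^2<\infty$. Thus $u\in\mathcal D(T)$ and $|B_1u|\leq\e^{o(y)}$. But \eqref{eq:green} gives $1=-B_0\psi\,B_1u$, which is impossible for large $y$.

\emph{Step 3: rank two.} As $\tau\to0$ we have $\chi_+\to e_0$ and $T\chi_+\to\beta_1e_1$. Hence $\chi_+$ and $T\chi_+$ are linearly independent for small $\tau$. By Step 2 there are open intervals, arbitrarily close to $0$, on which $\chi_-\neq0$. Suppose that $\chi_-=c(\tau)\chi_+$ throughout such an interval. Then $c$ is differentiable and nonzero. The equations $\iu\chi_\pm'=\pm T\chi_\pm$ give $2c\,T\chi_+=-\iu c'\chi_+$, a contradiction.
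\end{proof}

\section{Examples}\label{sec:examples}

The decimal values below come from numerical evaluation of \eqref{eq:etastar} and of $F_\nu$. No proof depends on them.

\begin{example}[Photon pairs]
For $k=2$ the constants are as follows.
\[
\begin{array}{l|ccc}
 &\text{first peak }\eta_1&\text{all times }\eta_*&\text{bound of Corollary~\ref{cor:closed}}\\\hline
 A=a^2&0.639&0.715&\sqrt3-1\approx0.732\\
 A=a_1a_2&0.783&0.821&2\sqrt2-2\approx0.828
\end{array}
\]
A simulation that stops after the first peak thus underestimates what a generic device can eventually convert.
\end{example}

\begin{example}[Atoms in a cavity]
Consider the resonant Tavis--Cummings Hamiltonian $a^\dag S_-+aS_+$ for $M$ two-level atoms \cite{TC}, with all atoms excited and the cavity empty. The matrix element between the symmetric states with $n-1$ and $n$ photons is $n\sqrt{M-n+1}$. This is \eqref{eq:block} with $A=a_1a_2$ and $f=0$. By Theorem~\ref{thm:two}, the mean number of photons in the cavity never exceeds $(\eta_*(1)+o(1))M$.
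\end{example}

\begin{example}[Triplets and larger groups]
For $A=a^3$ or $A=a_1a_2a_3$, a coherent pump with $N$ photons yields on average at most a constant times $\sqrt N$ triplets, and this order is reached. For $A=a^5$, the mean number of signal photons is bounded by a constant that depends neither on the pump state nor on the interaction time.
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

The limit on energy transfer is an effect of timing. For $k=2$, each component of the state passes through full conversion, but the small energy spread of the initial state prevents all components from doing so at once. The constant $\eta_*$ measures the best possible synchronization. For $k\geq3$, the passage through high photon numbers is so fast that they are hardly ever occupied. The pump, however, keeps a record of the passage in the sign of its amplitude.

Two points remain open. First, we do not know whether $f=0$ is one of the generic perturbations of Theorem~\ref{thm:two}(ii). This depends on the rational relations between the eigenvalues of the matrices \eqref{eq:block}. For $f=0$ and a coherent pump, we have shown that all limit points of the efficiency lie in $[\eta_1,\eta_*]$. Second, our use of Kronecker's theorem gives no estimate of the time needed to approach $\eta_*$. Such an estimate would be needed to assess the effect of losses.

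\appendix

\section{Proof of Proposition~\ref{prop:eigen}}\label{sec:appendix}

All estimates are uniform in $|E|\leq R$, and constants may depend on $R$. Let $E$ be an eigenvalue of $J_M$ and $u$ its real eigenvector with $u_0=1$. With $\alpha_0=\alpha_{M+1}=0$,
\begin{equation}\label{eq:rec}
 \alpha_{n+1}u_{n+1}+\alpha_nu_{n-1}=E_nu_n,\qquad E_n=E+O(M^{-1/2}),\qquad0\leq n\leq M .
\end{equation}
For $0<x\leq1$ set
\[
 \sigma(x)=\int_x^1\frac{\mathrm dw}{w\sqrt{1-w}},\qquad\sigma_n=\sigma(n/M).
\]
Then $x=\sech^2(\sigma(x)/2)$, and $\sigma(x)=\log(4/x)+O(x)$ as $x\to0$.

\subsection*{Step 1: the bulk}
For $0\leq n<M$ define
\[
 x_n=\sqrt{\alpha_{n+1}}\,u_n,\qquad y_n=\sqrt{\alpha_{n+1}}\,u_{n+1},\qquad z_n=\iu^n(x_n+\iu y_n)\neq0 .
\]
For $1\leq n<M$ let $r_n=\sqrt{\alpha_{n+1}/\alpha_n}$ and $h_n=E_n/\sqrt{\alpha_n\alpha_{n+1}}$. Then \eqref{eq:rec} becomes
\begin{equation}\label{eq:step}
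 x_n=r_ny_{n-1},\qquad y_n=-r_n^{-1}x_{n-1}+h_ny_{n-1}.
\end{equation}
Equivalently, $z_n=P_nz_{n-1}+(-1)^{n-1}Q_n\overline{z_{n-1}}$ with
\[
 P_n=\tfrac12(r_n+r_n^{-1}+\iu h_n),\qquad Q_n=\tfrac12(r_n^{-1}-r_n-\iu h_n).
\]
Put $m_n=\min(n,M-n)$ and $\delta_n=m_n^{-2}+M^{-1/2}m_n^{-1}$. By \eqref{eq:alpha} we have $\alpha_n\geq cm_n$, and the first and second differences of $\log\alpha_n$ are $O(m_n^{-1})$ and $O(m_n^{-2})$. Also $\sigma_{n-1}-\sigma_n=(2\alpha_n)^{-1}(1+O(m_n^{-1}))$ for $2\leq n<M$. In this range, therefore,
\[
 P_n=\e^{\iu E(\sigma_{n-1}-\sigma_n)}+O(\delta_n),\qquad Q_n=O(m_n^{-1}),\qquad Q_n-Q_{n-1}=O(\delta_n).
\]
The substitution $\tilde z_n=z_n+\frac12(-1)^nQ_n\overline{z_n}$ removes the alternating term. Indeed,
\[
 \tilde z_n=P_nz_{n-1}+\tfrac12(-1)^{n-1}Q_n\overline{z_{n-1}}+O(m_n^{-2})|z_{n-1}|
 =P_n\tilde z_{n-1}+O(\delta_n)|z_{n-1}| .
\]
If $\ell$ is large and $\ell\leq n\leq M-\ell$, then $\tilde z_n=z_n(1+O(\ell^{-1}))$. The sum of $\delta_n$ over this range is $O(\ell^{-1}+M^{-1/2}L)$. We conclude that
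\begin{equation}\label{eq:bulk}
 z_n=z_\ell\,\e^{\iu E(\sigma_\ell-\sigma_n)}\bigl(1+O(\ell^{-1}+M^{-1/2}L)\bigr),\qquad\ell\leq n\leq M-\ell .
\end{equation}

\subsection*{Step 2: few converted photons}
For fixed $n$ and $M\to\infty$ we have $u_n=\mathsf p_n(E)+o(1)$. Here $\mathsf p_n$ are the orthonormal polynomials whose Jacobi matrix has zero diagonal and off-diagonal entries $\frac12\sqrt{n(n-1+\nu)}$. These are Meixner--Pollaczek polynomials. By \cite[\S9.7]{KLS}, their orthogonality measure is $|g(E)|^2\dd E$, and
\[
 \sum_{n\geq0}\Bigl(\frac{\Gamma(n+\nu)}{n!\,\Gamma(\nu)}\Bigr)^{1/2}\mathsf p_n(E)\,w^n
 =(1-\iu w)^{-\nu/2+\iu E}(1+\iu w)^{-\nu/2-\iu E}.
\]
Darboux's method at the singularities $w=\pm\iu$ gives, uniformly for $|E|\leq R$,
\[
 \sqrt{n/2}\;\mathsf p_n(E)=\operatorname{Re}\frac{\iu^{-n}(2n)^{\iu E}}{\sqrt\pi\;\overline{g(E)}}+O(n^{-1}).
\]
Write $o_*(1)$ for a quantity that tends to zero when first $M\to\infty$ and then $\ell\to\infty$. Using the last formula at $n=\ell$ and $n=\ell+1$, we get $z_\ell=(2\ell)^{\iu E}/(\sqrt\pi\,\overline{g(E)})+o_*(1)$. Since $\sigma_\ell=\log(4M/\ell)+O(\ell/M)$, equation \eqref{eq:bulk} becomes
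\begin{equation}\label{eq:z}
 z_n=\frac{(8M)^{\iu E}}{\sqrt\pi\;\overline{g(E)}}\,\e^{-\iu E\sigma_n}+o_*(1),\qquad\ell\leq n\leq M-\ell .
\end{equation}
The maps \eqref{eq:step} are uniformly bounded and have determinant one. Fixing one large $\ell$ in \eqref{eq:z}, we see that $|z_n|\asymp1$ for all $0\leq n<M$ once $M$ is large.

\subsection*{Step 3: almost complete conversion}
Fix $\ell$. For $M-\ell<n\leq M$ we have $\alpha_n\geq c\sqrt M$. So the last equation of \eqref{eq:rec} gives $x_{M-1}=O(M^{-1/2})$. Hence $z_{M-1}$ is within $O(M^{-1/2})$ of the ray $\varsigma\,\iu^M\R_+$, where $\varsigma$ is the sign of $u_M$.

For $M-\ell<n<M$ we also have $h_n=O(M^{-1/2})$. When $h_n=0$, the map \eqref{eq:step} turns each coordinate half-axis by $-\pi/2$, so it preserves this ray in the variable $z$. Thus the distance from $z_{M-\ell}$ to the ray tends to zero as $M\to\infty$. Since $\sigma_{M-\ell}\to0$, comparison with \eqref{eq:z} yields
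\begin{equation}\label{eq:quant}
 \iu^{-M}(8M)^{\iu E}g(E)=\varsigma\,|g(E)|+o(1).
\end{equation}
The error is $o(1)$ because the other terms do not depend on $\ell$. Put $U^E=\varsigma\sqrt\pi\,|g(E)|\,u$. From $x_n=\operatorname{Re}(\iu^{-n}z_n)$, \eqref{eq:z} and \eqref{eq:quant},
\begin{equation}\label{eq:U}
 \sqrt{\alpha_{n+1}}\,U^E_n=\cos\bigl(\tfrac\pi2(M-n)-E\sigma_n\bigr)+o_*(1),\qquad\ell\leq n\leq M-\ell .
\end{equation}
The left-hand side is bounded for all $n<M$, and $(U_M^E)^2=O(M^{-1/2})$.

\subsection*{Step 4: summation}
For two eigenvalues $E,E'\in[-R,R]$ and $\ell\leq n\leq M-\ell$, \eqref{eq:U} gives
\begin{equation}\label{eq:product}
 U^E_nU^{E'}_n=\frac{\cos\bigl((E-E')\sigma_n\bigr)+(-1)^{M-n}\cos\bigl((E+E')\sigma_n\bigr)+o_*(1)}{2\alpha_{n+1}} .
\end{equation}

First take $E=E'$ and sum over $n$. We have $\sum_{n<M}(2\alpha_{n+1})^{-1}=L+O(1)$. The alternating terms have a bounded sum, since consecutive values of $\cos(2E\sigma_n)/\alpha_{n+1}$ differ by $O(m_n^{-2})$. For fixed $\ell$, the omitted indices contribute a bounded amount. Hence $\|U^E\|^2=L(1+o(1))$. As $v^E=U^E/\|U^E\|$, we get
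\[
 v_0^E=\varsigma\,|g(E)|\sqrt{\pi/L}\,(1+o(1)).
\]
With \eqref{eq:quant}, this proves \eqref{eq:v0}.

Next multiply \eqref{eq:product} by $n/M$ and sum. The weights
\[
 \frac n{2M\alpha_{n+1}}=\frac{1+O(n^{-1})}{M\sqrt{1-n/M}}
\]
have bounded total mass, and the omitted indices now contribute $o(1)$. The alternating terms cancel in the limit, because even and odd $n$ give Riemann sums for the same integral. The other terms are a Riemann sum for
\[
 \int_0^1\frac{\cos\bigl((E-E')\sigma(x)\bigr)}{\sqrt{1-x}}\dd x
 =\int_0^\infty\sech^2(s/2)\cos\bigl((E-E')s\bigr)\dd s=\pi K(E-E').
\]
The convergence is uniform in $E$ and $E'$, since the integrands are equicontinuous on compact subsets of $(0,1)$ and are dominated by $(1-x)^{-1/2}$. Dividing by $\|U^E\|\,\|U^{E'}\|$ proves \eqref{eq:matrix}.

Finally, each moment $\langle e_0,J_M^je_0\rangle$ of the measure $\sum_E(v_0^E)^2\delta_E$ converges to the corresponding moment of $|g(E)|^2\dd E$. The latter measure has exponential tails, so it is determined by its moments, and the measures converge weakly. By \eqref{eq:v0}, $(v_0^E)^2=(\pi/L)|g(E)|^2(1+o(1))$ locally uniformly. As $|g|^2$ is continuous and positive, $(\pi/L)\sum_E\delta_E$ converges vaguely to Lebesgue measure. \qed

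\end{document}
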